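\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfS}{\mathbf{S}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\vreg}{\mathrm{vreg}}
\newcommand{\wreg}{\mathrm{wreg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
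\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{displaytheorem}{Theorem}
\renewcommand{\thedisplaytheorem}{\Alph{displaytheorem}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A sharp characterization of regular supercuspidal representations]{A sharp characterization of regular supercuspidal representations on very regular elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chan and Oi proved that a regular supercuspidal representation $\pi_{(\bfS,\theta)}$ is determined among supercuspidal representations by its character on very regular elements, provided that these elements satisfy a density inequality. We show that the existence of one such element is enough once the residue field has more than $8n(\bfS)$ elements, where $n(\bfS)$ counts certain Galois orbits of roots. Any irreducible smooth representation whose character is proportional to that of $\pi_{(\bfS,\theta)}$ on the very regular elements of $\bfS(F)$ is then a twist of $\pi_{(\bfS,\theta)}$ by a character that is constant on those elements. This gives a necessary and sufficient criterion for uniqueness, and the bound $8n(\bfS)$ is optimal. For $\GL_n$ with $p>n$ we treat every torus and every residue field. Uniqueness fails there for exactly one family, which begins with $\GL_4(\Q_7)$.
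\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Suppose that an irreducible representation of a $p$-adic group has the same character as a regular supercuspidal representation on the very regular elements of its torus. Must the two be isomorphic? Henniart found the first results of this kind, for unramified tori of $\GL_n$ and for totally ramified tori when $n$ is prime \cite{Hen92,Hen93} (see also \cite{Adr10}). Chan and Oi extended them to general groups \cite{CO21,CO23}. In this paper we determine all the representations in question, under a bound on the residue field that cannot be lowered.

Let $\bfG$ be a tamely ramified connected reductive group over a non-archimedean local field $F$ with residue field $\F_q$ of characteristic $p$. Let $(\bfS,\theta)$ be a tame elliptic regular pair, and let $\pi_{(\bfS,\theta)}$ be the supercuspidal representation of $G=\bfG(F)$ attached to it by Kaletha \cite{Kal19}, in the normalization of Fintzen--Kaletha--Spice \cite{FKS23}. An element of $S=\bfS(F)$ is \emph{very regular} if no root takes a value congruent to $1$ on it. On the set $S_\vreg$ of these elements one has, for $p$ prime to the order of the absolute Weyl group $W_\bfG$,
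\begin{equation}\label{eq:formula}
\Theta_{\pi_{(\bfS,\theta)}}(\gamma)=c_0\sum_{w\in N_G(\bfS)/S}\Delta({}^w\gamma)\,\theta({}^w\gamma),
\end{equation}
with an explicit constant $c_0$ and an explicit function $\Delta$ \cite[Corollary 6.21]{CO23}.

The main theorem of Chan and Oi \cite[Theorem 8.1]{CO23} says that the character values at very regular elements single out $\pi_{(\bfS,\theta)}$ among supercuspidal representations. Its hypothesis is the \emph{Henniart inequality}: the proportion of elements of $S$ that are not very regular must be less than $1/(2|W_{G^0}(\bfS)|)$, where $\bfG^0$ is the first twisted Levi subgroup attached to $\theta$. This can require $q$ to exceed the order of the Weyl group, and for many ramified tori it fails for every $q$. The same inequality governs the later parahoric version \cite[Theorem 3.2]{CO25}, which is applied for large $q$ in \cite{IN26}. Section 1.2 of \cite{CO23} leaves two problems open: to find a necessary and sufficient criterion, and to treat an arbitrary torus of $\GL_n$.

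Call a root of $\bfS$ \emph{imaginary} if it is trivial on the maximal unramified subtorus of $\bfS$. Let $n(\bfS)$ be the number of Galois orbits of pairs $\{\pm\alpha\}$ of non-imaginary roots. If $\bfG_\ad$ has several $F$-simple factors, count in each factor and take the maximum.

\begin{displaytheorem}[Corollary \ref{cor:criterion}]\label{thm:A}
Suppose that $\bfG_\ad$ is $F$-simple and $q>8n(\bfS)$. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $S$ contains a very regular element.
\item Every irreducible smooth representation of $G$ with the same character as $\pi_{(\bfS,\theta)}$ on $S_\vreg$ is isomorphic to $\pi_{(\bfS,\theta)}$.
\item Every irreducible supercuspidal representation with the same character as $\pi_{(\bfS,\theta)}$ on all very regular elements of $G$ is isomorphic to $\pi_{(\bfS,\theta)}$.
\end{enumerate}
\end{displaytheorem}

Both $n(\bfS)$ and condition (i) depend only on the stable class of $\bfS$. So when (i) holds and $p\nmid|W_\bfG|$, Kaletha's $L$-packet is the set of all irreducible smooth representations that satisfy \eqref{eq:formula} for some stable conjugate of $(\bfS,\theta)$.

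For a comparison of the bounds, take depth zero representations of $E_8$ attached to the unramified torus, at a hyperspecial vertex, on which Frobenius acts by $-1$. The Henniart inequality forces $q>10^9$, while Theorem \ref{thm:A} asks for $q>960$. For a torus of $\GL_n$ with even ramification index the Henniart inequality never holds, while $n(\bfS)<n$.

Theorem \ref{thm:A} comes from the following result for arbitrary $\bfG$. As in \cite{CO23}, the characters may differ by a scalar.

\begin{displaytheorem}[Theorem \ref{thm:main}]\label{thm:B}
Suppose that $S_\vreg\neq\varnothing$ and $q>8n(\bfS)$. Let $\pi$ be an irreducible smooth representation of $G$ and let $c\in\C^\times$. Then $\Theta_\pi=c\cdot\Theta_{\pi_{(\bfS,\theta)}}$ on $S_\vreg$ if and only if $\pi\cong\pi_{(\bfS,\theta)}\otimes\chi$ for a character $\chi$ of $G$ that is equal to $c$ on $S_\vreg$. For $c=1$ the number of such $\pi$ is the index $[S:\langle S_\vreg\rangle]$.
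\end{displaytheorem}

The criterion for uniqueness is therefore that $S_\vreg$ generates $S$. For $\GL_n$ we can remove the bound on $q$, and the answer includes an exceptional family.

\begin{displaytheorem}[Theorem \ref{thm:GL}]\label{thm:C}
Let $\bfG=\GL_n$ with $p>n\geq2$, and write $S=E^\times$. Then $\pi_{(\bfS,\theta)}$ is determined among all irreducible smooth representations by its character on the very regular elements of $G$, unless all of the following hold:
\begin{itemize}
\item $n$ is divisible by $4$ and $q=2n-1$;
\item $E$ is an unramified quadratic extension of a field $L$ that is totally ramified over $F$;
\item $\theta^\tau/\theta$ has order $4$, where $\tau$ generates $\Gal(E/L)$.
\end{itemize}
In that case exactly one other irreducible representation has the same values, and it is supercuspidal.
\end{displaytheorem}

\subsection{Structure of the paper: results and methods}

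Part \ref{part:finite} concerns functions on a torus over $\F_q$. Lusztig observed that an irreducible character of a finite reductive group involves only one geometric conjugacy class of torus characters, and that so few characters remain independent on a large subset \cite{Lus20}. Henniart, and after him Chan and Oi, used the Cauchy--Schwarz inequality on the singular set. We combine these ideas with an estimate for one root at a time. A geometric conjugacy class fills less than a fraction $4/(q-1)$ of any coset of the group of characters generated by a root (Lemma \ref{lem:line}). This removes the order of the Weyl group from the problem.

In Part \ref{part:formula} we cut $S$ into cosets of its parahoric subgroup. The imaginary roots decide which cosets can contain very regular elements, and the geometry of alcoves describes this set of cosets. We then attach to any irreducible $\pi$ a representation $M(\pi)$ of a reductive group over $\F_q$, in the usual way of type theory. Its trace at very regular elements can be read off from $\Theta_\pi$, and it involves a single class of torus characters. The last point rests on the intertwining theorem of \cite{FKS23} and on a known depth zero argument (\cite{MP96}, \cite[Lemma 60]{CDT25}). For $\GL_n$, related trace computations and independence statements appear in \cite{BH11,SZ00}. We use neither \eqref{eq:formula} nor the exhaustion of supercuspidal representations by Yu's construction, so we need not assume $p\nmid|W_\bfG|$.

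Part \ref{part:characterization} contains the proofs of the theorems.

\subsection{Failures}

The conclusion of Theorem \ref{thm:B} is false just below the bound. Recall that $q$ is odd.

\begin{displaytheorem}[Theorem \ref{thm:sharp}]\label{thm:D}
For infinitely many integers $e$ there is an example with $\bfG_\ad=\PGL_{2e}$, $p\nmid|W_\bfG|$, $S_\vreg\neq\varnothing$, $n(\bfS)=e$ and $q=8n(\bfS)-1$ in which the conclusion of Theorem \ref{thm:B} fails.
\end{displaytheorem}

These examples have $c=-1$, and they give examples with $c=1$ on $\bfG\times\bfG$. For Theorem \ref{thm:A} alone our counterexamples only reach $q=4n(\bfS)-1$. Optimality is meant as a function of $n(\bfS)$: outside $\GL_n$ we do not find the least admissible $q$ for each torus.

The Henniart inequality can also hold when $q\leq8n(\bfS)$, for instance for Coxeter tori. Theorem \ref{thm:main} includes a coset-by-coset version of it. That version involves a Weyl group which may be larger than $W_{G^0}(\bfS)$, so for $q\leq 8n(\bfS)$ we do not claim to recover every case of \cite[Theorem 8.1]{CO23}. Finally, a torus without very regular elements needs a different test set (Remark \ref{rem:empty}), and we do not supply one.

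\section{Notations and assumptions}\label{sec:notations}

We write $k=\F_q$ for the residue field, $\Gamma_F\supset I_F$ for the absolute Galois and inertia groups, and $\breve F$ for the completion of $F^\ur$. Groups over $F$ are in boldface and their groups of $F$-points in italics. We use the notation of \cite{CO23} for buildings and Moy--Prasad filtrations, with $\val(F^\times)=\Z$, and we refer to \cite{KP23} for Bruhat--Tits theory. Let $G^\natural$ be the kernel of the Kottwitz homomorphism of $G$. It contains every parahoric subgroup, and $G/G^\natural$ is abelian and discrete.

Representations are complex and smooth. For irreducible $\pi$, the character $\Theta_\pi$ is a locally constant function on the regular semisimple set. A regular semisimple $\gamma\in G$ is \emph{very regular} if $\alpha(\gamma)\notin1+\mathfrak p_{\overline F}$ for every root $\alpha$ of its connected centralizer. These elements form an open conjugation-invariant set.

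\medbreak
\noindent{\bfseries Assumptions on $F$ and $\bfG$.}\quad
The group $\bfG$ splits over a tame extension. The prime $p$ is odd, is not bad for $\bfG$, and divides neither $|\pi_1(\bfG_{\mathrm{der}})|$ nor $|\pi_1(\widehat\bfG_{\mathrm{der}})|$. These conditions make Kaletha's construction available.
\medbreak

Fix a tame elliptic regular pair $(\bfS,\theta)$ and a Howe factorization of it (\cite[\S\S3.6--3.7]{Kal19}, \cite[\S5.4]{CO23}). This consists of twisted Levi subgroups $\bfS\subset\bfG^0\subset\dots\subset\bfG^d=\bfG$, characters $\phi_i$ of $G^i$, and a depth zero character $\phi$ of $S$, with $\theta=\phi\cdot\phi_{\geq0}$ for $\phi_{\geq0}=\prod_{i=0}^d\phi_i|_S$. The maximal unramified subtorus $\bfS'$ of $\bfS$ becomes a maximal split torus of $\bfG^0$ over $F^\ur$, and its centralizer in $\bfG^0$ is $\bfS$. A point $\x$ associated with $\bfS$ maps to a vertex $\bar\x$ of the reduced building of $\bfG^0$. A depth zero character of $S$ is \emph{regular} if its restriction to $S_0$ has trivial stabilizer in $W_{G^0}(\bfS)=N_{G^0}(\bfS)/S$. The character $\phi$ is regular. We write $W_{\bfG^0}(\bfS)$ for the absolute Weyl group of $\bfS$ in $\bfG^0$.

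\part{Characters of finite tori}\label{part:finite}

\section{An uncertainty principle at finite field level}\label{sec:finite}

Let $\bbT$ be a torus over $k$ with cocharacter lattice $Y$. Frobenius acts on $\bbT(\bar k)=Y\otimes\bar k^\times$ by $y\otimes z\mapsto\tau y\otimes z^q$, for some $\tau\in\Aut(Y)$ of finite order. Let $\cW\subset\Aut(Y)$ be a finite group normalized by $\tau$, and let $\cW^\tau$ be the centralizer of $\tau$ in it. Fix an inner product $(\,,)$ on $Y_\R$ that is invariant under $\cW$ and $\tau$.

Choose $\ell\geq1$ with $\tau^\ell=1$ and put $k'=\F_{q^\ell}$. The norm $\Nr\colon\bbT(k')=Y\otimes k'^\times\to\bbT(k)$ is surjective. We say that characters $\chi,\chi'$ of $\bbT(k)$ lie in the same \emph{class} if $\chi\circ\Nr$ and $\chi'\circ\Nr$ are $\cW$-conjugate. This does not depend on $\ell$. The \emph{spectrum} of a function on $\bbT(k)$ is the set of characters that occur in its Fourier expansion.

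\begin{lem}\label{lem:size}
A class has at most $|\cW^\tau|$ elements.
\end{lem}

\begin{proof}
Let $H$ be the stabilizer of $\xi=\chi\circ\Nr$ in $\cW$. The character $w\xi$ is Frobenius-invariant if and only if $w^{-1}\tau w\tau^{-1}\in H$. The nonempty fibers of $w\mapsto w^{-1}\tau w\tau^{-1}$ are cosets of $\cW^\tau$. So there are at most $|H||\cW^\tau|$ such $w$, and they give at most $|\cW^\tau|$ characters $w\xi$.
\end{proof}

\begin{defn}
An element $a\in X^*(\bbT)$ is \emph{root-like} if there is $\lambda\in Y$ such that $\tau\lambda\neq\lambda$, $\langle a,\lambda\rangle\leq2$, and $\langle a,-\rangle$ is a positive multiple of $(\lambda,-)$. We write $C_a$ for the kernel of $a$ on $\bbT(k)$.
\end{defn}

For a subgroup $C\subset\bbT(k)$, let $C^\perp$ be the group of characters of $\bbT(k)/C$.

\begin{lem}\label{lem:line}
Let $q\geq5$ and let $a$ be root-like. For every class $\Omega$ and every character $\chi$,
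\[
|\Omega\cap\chi C_a^\perp|<\frac{4}{q-1}\,|C_a^\perp|.
\]
\end{lem}

\begin{proof}
Fix a generator $g$ of $k'^\times$ and an embedding $\iota\colon k'^\times\to\C^\times$. For a character $\psi$ of $\bbT(k)$, define a homomorphism $\psi^\sharp\colon Y\to k'^\times$ by $\iota(\psi^\sharp(y))=\psi(\Nr(y\otimes g))$. For $z=g^j$ put $\eta_z=\iota\circ a^j$. Then $z\mapsto\eta_z$ is a surjective homomorphism $k'^\times\to C_a^\perp$, and
\[
\eta_z^\sharp(y)=z^{E(y)},\qquad E(y)=\sum_{i=0}^{\ell-1}q^i\langle a,\tau^iy\rangle.
\]
Put $D=(q^\ell-1)/(q-1)$. We must show that $\chi\eta_z\in\Omega$ for fewer than $4D$ values of $z$.

Let $y_0=\tau\lambda$ and $O=\cW y_0$. The function $\psi\mapsto\sum_{y\in O}\psi^\sharp(y)\in k'$ takes a constant value $P_0$ on $\Omega$. Every $z$ with $\chi\eta_z\in\Omega$ is therefore a zero of the Laurent polynomial
\[
P(z)=\sum_{y\in O}\chi^\sharp(y)z^{E(y)}-P_0.
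\]
For $y\in O$ the vectors $\tau^iy$ have the same length as $\lambda$. By Cauchy--Schwarz, $|\langle a,\tau^iy\rangle|\leq\langle a,\lambda\rangle\leq2$, and $\langle a,\tau^iy\rangle=\langle a,\lambda\rangle$ only if $\tau^iy=\lambda$. Since $\tau^{\ell-1}y_0=\lambda$, every $y\in O\cup\{0\}$ other than $y_0$ satisfies
\[
E(y_0)-E(y)\geq q^{\ell-1}-4\cdot\frac{q^{\ell-1}-1}{q-1}>0.
\]
So $P$ has the nonzero leading term $\chi^\sharp(y_0)z^{E(y_0)}$. All its exponents are at least $-2D$, and $E(y_0)<2D$ because $y_0\neq\lambda$. Thus $z^{2D}P(z)$ is a nonzero polynomial of degree less than $4D$.
\end{proof}

Part (b) of the next result is an instance of the classical uncertainty principle \cite{DS89}.

\begin{thm}\label{thm:uncertainty}
Let $h$ be a function on $\bbT(k)$ whose spectrum lies in the union of two classes. Then $h=0$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
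\item $h$ is supported on a union of $n$ cosets $t_iC_{a_i}$ with each $a_i$ root-like, and $q>8n$.
\item The support of $h$ has fewer than $|\bbT(k)|/(2|\cW^\tau|)$ elements.
\end{enumerate}
\end{thm}

\begin{proof}
Write $h=\sum c_\chi\chi$, and suppose that $\|h\|^2=|\bbT(k)|^{-1}\sum_t|h(t)|^2=\sum|c_\chi|^2$ is nonzero. For a subgroup $C$, let $m_C$ be the largest number of elements of the spectrum in one coset of $C^\perp$. Parseval's identity on $C$ and Cauchy--Schwarz give
\begin{equation}\label{eq:mass}
\frac1{|\bbT(k)|}\sum_{t\in t_0C}|h(t)|^2
=\frac1{|C^\perp|}\sum_{X}\Bigl|\sum_{\chi\in X}c_\chi\chi(t_0)\Bigr|^2
\leq\frac{m_C}{|C^\perp|}\|h\|^2,
\end{equation}
where $X$ runs over the cosets of $C^\perp$.

In case (a) we have $n\geq1$, so $q\geq9$. Lemma \ref{lem:line} gives $m_C/|C^\perp|<8/(q-1)$ for $C=C_{a_i}$. Summing \eqref{eq:mass} over the $n$ cosets, we get $\|h\|^2<\frac{8n}{q-1}\|h\|^2\leq\|h\|^2$, a contradiction. In case (b) take $C=1$, so that $m_C\leq2|\cW^\tau|$ by Lemma \ref{lem:size}. Summing \eqref{eq:mass} over the support gives the same contradiction.
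\end{proof}

\part{Characters of irreducible representations}\label{part:formula}

\section{Very regular elements of a tame elliptic torus}\label{sec:torus}

\subsection{Weakly regular elements}

Let $R$ be the set of roots of $\bfS$ in $\bfG$, and let $Q$ and $Q^\vee$ be the root and coroot lattices. We have $S_0/S_{0+}=\bbS^\circ(k)$, where $\bbS^\circ$ is the $k$-torus with cocharacter lattice $Y=X_*(\bfS')=X_*(\bfS)^{I_F}$. We apply Section \ref{sec:finite} to $\bbS^\circ$ with
\[
\cW=W_{\bfG^0}(\bfS)^{I_F},\qquad\cW^\tau=W_{\bfG^0}(\bfS)(F).
\]
The group $\cW$ acts faithfully on $Y$, because $\bfS$ is the centralizer of $\bfS'$ in $\bfG^0$. We use an inner product on $X_*(\bfS)_\R$ that is invariant under $W_\bfG$ and $\Gamma_F$.

Since $\bfS$ is elliptic, $\mu(s)$ is a unit for $\mu\in Q$ and $s\in S$. Let $\bar\mu(s)\in\bar k^\times$ be its reduction. The homomorphism $\mu\mapsto\bar\mu(s)$ is $\Gamma_F$-equivariant, so it factors through the coinvariants $Q_{I_F}$. The character $\bar\mu$ of $S$ is trivial on $S_{0+}$, and on $\bbS^\circ(k)$ it is given by $\mu|_Y\in X^*(\bbS^\circ)$. A root $\alpha$ is imaginary if and only if $\alpha|_Y=0$.

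\begin{defn}
An element $s\in S$ is \emph{weakly regular} if $\bar\alpha(s)\neq1$ for every imaginary root $\alpha$. We write $S_\wreg$ for the set of these elements.
\end{defn}

The set $S_\wreg$ is a union of $S_0$-cosets. It contains $S_\vreg$, which is a union of $S_{0+}$-cosets. We consider two inequalities:
\begin{gather}
q>8n(\bfS);\tag{$\mathfrak Q$}\label{Q}\\
|\{t\in\bbS^\circ(k)\mid st\notin S_\vreg\}|<\frac{|\bbS^\circ(k)|}{2\,|W_{\bfG^0}(\bfS)(F)|}\quad\text{for every }s\in S_\wreg.\tag{$\mathfrak H$}\label{H}
\end{gather}

\begin{prop}\label{prop:coset}
Assume \eqref{Q} or \eqref{H}, and let $s\in S_\wreg$. Let $h$ be a function on $\bbS^\circ(k)$ whose spectrum lies in two classes. If $h(t)=0$ whenever $st$ is very regular, then $h=0$. In particular $S_\wreg=S_\vreg S_0$.
\end{prop}

\begin{proof}
The last assertion follows from the first by taking $h=1$. Under \eqref{H}, apply Theorem \ref{thm:uncertainty}(b).

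Assume \eqref{Q}. Let $R=R_1\sqcup\dots\sqcup R_m$ be the partition given by the $F$-simple factors of $\bfG_\ad$. Let $\bbS_j\subset\bbS^\circ$ be the subtorus with cocharacter lattice $Y_j=Y\cap\Q R_j^\vee$. This lattice is $\cW$-stable, so restriction to $\bbS_j(k)$ maps a class into a class.

We claim that every non-imaginary $\alpha\in R_j$ is root-like on $\bbS_j$. Put $\lambda=\sum_{\beta\in I_F\alpha}\beta^\vee\in Y_j$. For $y\in Y$ we have $(\lambda,y)=|I_F\alpha|\,(\alpha^\vee,y)$, a fixed positive multiple of $\langle\alpha,y\rangle$. Hence $\lambda\neq0$, and $\tau\lambda\neq\lambda$ by ellipticity. Suppose that some $\beta\in I_F\alpha$ other than $\alpha$ had $\langle\alpha,\beta^\vee\rangle>0$. Then $\alpha-\beta$ would be a root with trivial image in $Q_{I_F}$. It would be imaginary and would take the value $1$ at $s$ after reduction, which is impossible. Therefore $\langle\alpha,\lambda\rangle\leq2$, and the claim follows.

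We show by induction on $j$ that $h(t)=0$ whenever $\bar\alpha(st)\neq1$ for all $\alpha\in R_{j+1}\cup\dots\cup R_m$. The case $j=0$ is the hypothesis and the case $j=m$ is the conclusion. Let $j\geq1$ and take such a $t$. Roots outside $R_j$ are trivial on $\bbS_j$. By induction, the function $u\mapsto h(tu)$ on $\bbS_j(k)$ vanishes unless $\bar\alpha(stu)=1$ for some $\alpha\in R_j$. Such an $\alpha$ is not imaginary. The set of solutions $u$ is empty or a coset of the kernel of $\alpha$, and it depends only on the Galois orbit of $\{\pm\alpha\}$. Theorem \ref{thm:uncertainty}(a) shows that the function vanishes, so $h(t)=0$.
\end{proof}

\subsection{The set of weakly regular cosets}

The next result holds for all $q$.

\begin{prop}\label{prop:alcove}
Suppose that $S_\wreg\neq\varnothing$.
\begin{enumerate}
\item The set $S_\wreg$ is stable under multiplication by $S\cap G^\natural$.
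\item If $\bfG_\ad$ is $F$-simple, then $S_\wreg$ generates $S$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V=\Hom(Q,\R)$. By tameness $I_F$ acts on $V$ through a cyclic group $\langle\sigma\rangle$, and the imaginary roots are those that vanish on $V^\sigma$. Consider the walls $\{\alpha=m\}$, for $\alpha\in R$ and $m\in\Z$, and the affine Weyl group $W_{\mathrm a}=Q^\vee\rtimes W_\bfG$. Fix an embedding $\bar k^\times\subset\R/\Z$.

Take $s\in S_\wreg$ and lift $\mu\mapsto\bar\mu(s)$ to a point $v\in V$. Then $v-\sigma v\in\Hom(Q,\Z)$. So the affine map $\tilde\sigma(y)=v+\sigma(y-v)$ permutes the walls and normalizes $W_{\mathrm a}$. Its fixed space is $A=v+V^\sigma$. Weak regularity of $s$ says exactly that $A$ lies in no wall. Hence $A$ meets an open alcove $\cA$, and $\tilde\sigma\cA=\cA$.

(1) Let $t\in S\cap G^\natural$. Its Kottwitz invariant in $X_*(\bfS)_{I_F}$ comes from $(Q^\vee)_{I_F}$. So $t$ is the product of an element of $\bfS(\breve F)_0$ and the image of some $\tilde t\in\bfS_{\mathrm{sc}}(\breve F)$, where $\bfS_{\mathrm{sc}}$ is the torus with cocharacter lattice $Q^\vee$. Imaginary roots have the same reduction on $t$ and on $\tilde t$. All roots take unit values on $\tilde t$, and hence so do all characters of $\bfS_{\mathrm{sc}}$. Their reductions define a $\sigma$-fixed point of $V/Q^\vee$, which we lift to $u\in V$. It suffices to show that $A'=v+u+V^\sigma$ lies in no wall.

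The space $A'$ is fixed pointwise by $\tilde\sigma$ followed by translation by $u-\sigma u\in Q^\vee$. This map lies in $W_{\mathrm a}\tilde\sigma$. Given $y\in A'$, choose $w\in W_{\mathrm a}$ with $wy\in\overline\cA$. Then $wy$ is also fixed by an element of $W_{\mathrm a}\tilde\sigma$. So $wy$ and $\tilde\sigma wy$ are $W_{\mathrm a}$-conjugate points of the fundamental domain $\overline\cA$, and they are equal. Thus $A'$ is covered by the countably many affine spaces $w^{-1}A$, which have the same dimension as $A'$. It equals one of them, and so it lies in no wall.

(2) Let $\tilde\Delta$ be the set of simple affine roots of $\cA$, which is permuted by $\tilde\sigma$. Taking gradients gives an equivariant surjection $\Z^{\tilde\Delta}\to Q$. Its kernel has one generator for each irreducible component of $R$, namely the primitive relation with positive coefficients, and $\tilde\sigma$ permutes these generators. Hence $Q_{I_F}$ is a direct sum, over the $I_F$-orbits of components, of free abelian groups modulo one element. The torsion subgroup of each summand is cyclic.

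For $s'\in S$ let $b(s')$ be the restriction of $\mu\mapsto\bar\mu(s')$ to the torsion subgroup of $Q_{I_F}$. Since $\Gamma_F$ permutes the summands transitively, $b(s')$ is determined by its restriction to one of them. So the group $b(S)$ is cyclic. Imaginary roots are torsion in $Q_{I_F}$, and $b(s)$ kills none of them. Therefore a generator of $b(S)$ kills none of them. The whole preimage of that generator lies in $S_\wreg$, and it generates $S$.
\end{proof}

\section{Characters of irreducible representations at very regular elements}\label{sec:character}

\subsection{Review of the twisted Yu construction}

Let $K^0=G^0_{\bar\x}$ and $K^{i+1}=K^iJ^{i+1}$ be Yu's groups, as in \cite[\S5.1]{CO23}. Put $K=K^d$ and $K_{0+}=G^0_{\x,0+}J^1\cdots J^d\subset G_{\x,0+}$. As in \cite[\S3.2]{Kal19b} and \cite[\S5.2]{CO23}, there are $k$-groups $\bbG\supset\bbS$, with identity components $\bbG^\circ\supset\bbS^\circ$, such that
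\[
\bbG(k)=K^0/G^0_{\x,0+}=K/K_{0+},\qquad\bbG^\circ(k)=G^0_{\x,0:0+},\qquad\bbS(k)=S/S_{0+}.
\]
Let $\kappa_i$ be the Heisenberg--Weil representation of $K^{i+1}$ attached to $\phi_i$, including the sign character of \cite{FKS23}. Inflate it to $K$ by letting $J^j$ act trivially for $j>i+1$. Put $\kappa=\kappa_0\otimes\dots\otimes\kappa_{d-1}\otimes\phi_d$. We use the following facts.
\begin{enumerate}[label=(Y\arabic*)]
\item\label{Y1} On an open subgroup of $K_{0+}$, the representation $\kappa$ is a multiple of a character that is intertwined only by elements of $KG^0K$ \cite[Propositions 4.1 and 4.4]{Yu01}.
\item\label{Y2} For $g\in G^0$, the space $\Hom_{J^{i+1}\cap{}^gJ^{i+1}}({}^g\kappa_i,\kappa_i)$ is one-dimensional \cite[Proposition 12.3]{Yu01}. Its elements are also equivariant for $K^i\cap{}^gK^i$ \cite[Corollary 4.1.12]{FKS23}.
\end{enumerate}

For a character $\psi$ of $\bbS(k)$, let $R_\bbS^\bbG(\psi)$ be the Deligne--Lusztig virtual representation of $\bbG(k)$ from \cite[\S3]{CO23}. It has the following properties.
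\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} Its character is supported on conjugates of elements $su$, with $s\in\bbS(k)$ and $u$ unipotent in the connected centralizer of $s$. Also $R_\bbS^\bbG(\psi)\otimes\chi=R_\bbS^\bbG(\psi\chi)$ for every character $\chi$ of $\bbG(k)/\bbG^\circ(k)$. Both facts are read off from \cite[Corollary 3.12]{CO23}.
\item\label{D2} $\langle R_\bbS^\bbG(\psi),R_\bbS^\bbG(\psi')\rangle=|\{w\in W_{G^0}(\bfS)\mid\psi'=\psi^w\}|$ (\cite[Corollary 3.18]{CO23} and \cite[Lemma 3.2.2]{Kal19b}).
\item\label{D3} If $s\in\bbS(k)$ has connected centralizer $\bbS^\circ$, then $\Theta_\rho(s)=\sum_\psi\langle\rho,R_\bbS^\bbG(\psi)\rangle\psi(s)$ for every irreducible $\rho$, and the sum is finite \cite[Proposition 3.19]{CO23}.
\end{enumerate}

If $\psi$ is regular, then $\rho_\psi=\varepsilon R_\bbS^\bbG(\psi)$ is irreducible and cuspidal, for a sign $\varepsilon$ independent of $\psi$. The corresponding regular supercuspidal representation is
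\[
\pi_\psi=\cInd_K^G(\rho_\psi\otimes\kappa)=\pi_{(\bfS,\psi\phi_{\geq0})}.
\]
In particular $\pi_\phi=\pi_{(\bfS,\theta)}$.

\begin{defn}
For an irreducible representation $\pi$ of $G$, put
\[
M(\pi)=\Hom_{K_{0+}}(\kappa,\pi),\qquad
\Xi_\pi=\sum_\psi\langle M(\pi),R_\bbS^\bbG(\psi)\rangle\,\psi .
\]
\end{defn}

The space $M(\pi)$ is a representation of $\bbG(k)$, possibly zero. It is finite-dimensional by admissibility, and it is semisimple because $K$ is compact modulo the center of $G$. We view $\Xi_\pi$ as a function on $S$. For every irreducible representation $\rho$ of $\bbG(k)$, Frobenius reciprocity gives
\begin{equation}\label{eq:frob}
\Hom_G(\cInd_K^G(\rho\otimes\kappa),\pi)=\Hom_K(\rho\otimes\kappa,\pi)=\Hom_{\bbG(k)}(\rho,M(\pi)).
\end{equation}

\subsection{The trace on $M(\pi)$}

Put $\mathsf V=\bigoplus_{0\leq r<1}\mathfrak g_{\x,r:r+}$, a representation of $G_{\bar\x}/G_{\x,0+}$ over $k$. The eigenvalues of $\gamma\in G_{\bar\x}$ on $\mathsf V$ are the reductions of the eigenvalues of $\Ad(\gamma)$. Hence
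\begin{equation}\label{eq:eigen}
\gamma\text{ is very regular}\iff\text{the eigenvalue $1$ of $\gamma$ on $\mathsf V$ has multiplicity }\operatorname{rank}\bfG .
\end{equation}

Let $\bfT\subset\bfG^0$ be a tame maximal torus whose building contains $\x$, and let $\gamma\in T\cap K^0$ be very regular. By \eqref{eq:eigen}, all elements of $\gamma G_{\x,0+}$ are very regular. The spaces $\mathfrak t_{r:r+}$ account for the full multiplicity of the eigenvalue $1$, so
\begin{equation}\label{eq:inv}
\Ad(\gamma)-1\text{ is invertible on }\mathfrak g_{\x,r:r+}/\mathfrak t_{r:r+}\text{ for every }r.
\end{equation}

\begin{prop}\label{prop:trace}
For such $\bfT$ and $\gamma$, and the Haar measure of total mass $1$ on $T_{0+}$,
\[
\Theta_{M(\pi)}(\gamma)=\int_{T_{0+}}\Theta_\pi(\gamma t)\,\Theta_\kappa((\gamma t)^{-1})\,dt .
\]
If $\gamma\in S_\vreg$, then $\Theta_{M(\pi)}(\gamma)=\Xi_\pi(\gamma)$.
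\end{prop}

\begin{proof}
Put $L_r=K_{0+}\cap G_{\x,r}$, a normal subgroup of $K$. Choose $r$ so large that $L_r$ acts trivially on $\kappa$ and $\Theta_\pi$ is constant on the $L_r$-cosets in the compact set $\gamma K_{0+}$. For $g\in\gamma K_{0+}$, the value $\Theta_\pi(g)$ is then the trace of $g$ on $\pi^{L_r}$. Since $M(\pi)=\Hom(\kappa,\pi^{L_r})^{K_{0+}}$, the trace $\Theta_{M(\pi)}(\gamma)$ is the average of $\Theta_\pi(g)\Theta_\kappa(g^{-1})$ over $g\in\gamma K_{0+}/L_r$. This function is invariant under conjugation by $K_{0+}$. It therefore suffices to prove that the map
\[
K_{0+}/T_{0+}L_r\times T_{0+}L_r/L_r\to\gamma K_{0+}/L_r,\qquad(g,t)\mapsto g\gamma tg^{-1},
\]
is bijective. The two sets have the same size, so we prove injectivity.

Suppose that $g\gamma tg^{-1}\in\gamma T_{0+}L_r$, with $g\in K_{0+}$ and $t\in T_{0+}$. We must show that $g\in T_{0+}L_r$. Suppose that $g\in L_aT_{0+}$ for some $0<a<r$. After multiplying $g$ on the right by an element of $T_{0+}$, we may assume $g\in L_a$. The commutator of $g$ and $\gamma t$ lies in $L_a\cap T_{0+}L_{a+}=T_aL_{a+}$. So the image $X$ of $g$ in $G_{\x,a:a+}\cong\mathfrak g_{\x,a:a+}$ satisfies $(1-\Ad(\gamma))X\in\mathfrak t_{a:a+}$. By \eqref{eq:inv} we get $X\in\mathfrak t_{a:a+}$, and so $g\in L_{a+}T_{0+}$. Induction over the finitely many jumps $a<r$ proves the formula.

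For $\gamma\in S_\vreg$, apply \eqref{eq:inv} with $r=0$. It shows that $\gamma$ has no nonzero fixed vector in $\Lie\bbG^\circ/\Lie\bbS^\circ$. So \ref{D3} applies and gives the last assertion.
\end{proof}

\subsection{The constituents of $M(\pi)$}

\begin{lem}\label{lem:intertwine}
Let $\rho_1,\rho_2$ be irreducible constituents of $M(\pi)$. There is $g\in G^0$ with $\Hom_{K^0\cap{}^gK^0}({}^g\rho_2,\rho_1)\neq0$. In particular, the center of $G^0$ acts on $M(\pi)$ by scalars.
\end{lem}

\begin{proof}
By \eqref{eq:frob} and the semisimplicity of $\pi|_K$, there are nonzero $K$-maps $\rho_2\otimes\kappa\to\pi$ and $\pi\to\rho_1\otimes\kappa$. The $G$-translates of the image of the first map span $\pi$. So for some $g\in G$ there is a nonzero $(K\cap{}^gK)$-map ${}^g(\rho_2\otimes\kappa)\to\rho_1\otimes\kappa$. By \ref{Y1} we may take $g\in G^0$. We may also cancel the character $\phi_d$ of $G$.

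Suppose that we have a nonzero $(K^{i+1}\cap{}^gK^{i+1})$-map
\[
{}^g(\rho_2\otimes\kappa_0\otimes\dots\otimes\kappa_i)\to\rho_1\otimes\kappa_0\otimes\dots\otimes\kappa_i.
\]
The group $J^{i+1}\cap{}^gJ^{i+1}$ acts only on the last factor of each side. By \ref{Y2}, the map has the form $\Phi\otimes\Phi_i$, where $\Phi_i\colon{}^g\kappa_i\to\kappa_i$ is nonzero and equivariant for $K^i\cap{}^gK^i$. Hence $\Phi$ is also equivariant for $K^i\cap{}^gK^i$. Descending induction on $i$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:class}
Let $\pi$ be an irreducible representation of $G$.
\begin{enumerate}
\item The characters that occur in $\Xi_\pi$ restrict to elements of a single class on $\bbS^\circ(k)$.
\item If a regular character $\psi$ occurs in $\Xi_\pi$, then $\pi\cong\pi_\psi$.
\item For regular $\psi$ we have $M(\pi_\psi)=\rho_\psi$ and $\Xi_{\pi_\psi}=\varepsilon\sum_{w\in W_{G^0}(\bfS)}\psi^w$.
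\end{enumerate}
\end{prop}

\begin{proof}
For a point $\y$ in the building of $G^0$, let $\bbG^\circ_\y$ be the reductive quotient of the parahoric at $\y$. We recall the standard description of $G^0_{\x,0}\cap G^0_{\y,0}$, obtained from an apartment containing both points. Its images in $\bbG^\circ_\x(k)$ and $\bbG^\circ_\y(k)$ are parabolic subgroups $P_\x$ and $P_\y$. Their unipotent radicals $U_\x$ and $U_\y$ are the images of $G^0_{\x,0}\cap G^0_{\y,0+}$ and $G^0_{\x,0+}\cap G^0_{\y,0}$. The two Levi quotients are identified with one reductive group $\mathbb L(k)$. Since $\bar\x$ is a vertex, $P_\x$ is proper when $\bar\y\neq\bar\x$.

Let $\omega_1$ and $\omega_2$ be representations of $\bbG^\circ_\x(k)$ and $\bbG^\circ_\y(k)$. It follows that a nonzero $(G^0_{\x,0}\cap G^0_{\y,0})$-map $\omega_2\to\omega_1$ induces a nonzero $\mathbb L(k)$-map
\begin{equation}\label{eq:jacquet}
(\omega_2)_{U_\y}\to\omega_1^{U_\x}.
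\end{equation}

(1) Let $\omega$ be an irreducible representation of $\bbG^\circ_\y(k)$. Let $\bfA$ be a maximal split torus of $\bfG^0_{F^\ur}$ whose apartment contains $\y$. It reduces to a maximal torus of $\bbG^\circ_\y$ over $\bar k$ with the same cocharacter lattice. Fix an isomorphism $\bar k^\times\cong(\Q/\Z)_{p'}$. The geometric conjugacy class of $\omega$ \cite[\S5, Corollaries 6.3 and 7.7]{DL76} is then an orbit of the Weyl group of $\bbG^\circ_\y$ in $\Hom(X_*(\bfA),\C^\times)$. The group $\bfG^0(F^\ur)_{\y,0}$ is transitive on the choices of $\bfA$, and it realizes this Weyl group. So $\omega$ determines a $\bfG^0(F^\ur)$-conjugacy class $[\omega]$ of pairs consisting of a torus $\bfA$ and a character of $X_*(\bfA)$. We have $[{}^g\omega]=[\omega]$ for $g\in G^0$.

Geometric conjugacy classes are compatible with parabolic induction \cite[Theorem 6.2, Proposition 8.2]{DL76}. Choosing $\bfA$ with both $\x$ and $\y$ in its apartment, we see that a nonzero map \eqref{eq:jacquet} forces $[\omega_1]=[\omega_2]$ when $\omega_1,\omega_2$ are irreducible. The constituents of the restriction of an irreducible $\rho$ to $\bbG^\circ(k)$ are conjugate under $K^0$. Lemma \ref{lem:intertwine} now shows that
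\begin{equation}\label{eq:param}
\text{all irreducible constituents $\omega$ of $M(\pi)|_{\bbG^\circ(k)}$ have the same class $[\omega]$.}
\end{equation}

Suppose that $\psi$ occurs in $\Xi_\pi$. Then some such $\omega$ occurs in a cohomology group that defines $R_{\bbS^\circ}^{\bbG^\circ}(\psi|_{\bbS^\circ(k)})$ (see the proof of \cite[Lemma 4.7]{CO23}). So $[\omega]$ is represented by $\bfS'$ and $\psi|_{\bbS^\circ(k)}$. Two such pairs are conjugate under the normalizer of $\bfS'$ in $\bfG^0(F^\ur)$. This group normalizes $\bfS$ and acts on $Y$ through $\cW$, which proves (1).

(2) The irreducible representation $\rho_\psi$ occurs in $M(\pi)$. By \eqref{eq:frob} there is a nonzero map $\pi_\psi\to\pi$.

(3) By \eqref{eq:frob} and Schur's lemma, $\rho_\psi$ occurs once in $M(\pi_\psi)$. Let $\rho_2$ be any constituent, and take $g$ as in Lemma \ref{lem:intertwine} with $\rho_1=\rho_\psi$. Apply \eqref{eq:jacquet} with $\y=g\x$. Since $\rho_\psi$ is cuspidal, we get $g\bar\x=\bar\x$. So $g\in K^0$ and $\rho_2\cong\rho_\psi$. The formula for $\Xi_{\pi_\psi}$ follows from \ref{D2}.
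\end{proof}

We also need a converse to Proposition \ref{prop:trace}, valid at non-elliptic elements too.

\begin{lem}\label{lem:converse}
Let $\psi,\psi'$ be regular and let $c\in\C$. If $\Xi_{\pi_{\psi'}}=c\,\Xi_{\pi_\psi}$ on $S_\vreg$, then $\Theta_{\pi_{\psi'}}=c\,\Theta_{\pi_\psi}$ on all very regular elements of $G$.
\end{lem}

\begin{proof}
Let $\gamma\in K$ be very regular, with image $\bar\gamma\in\bbG(k)$. We claim that $\Theta_{\rho_{\psi'}}(\bar\gamma)=c\,\Theta_{\rho_\psi}(\bar\gamma)$. Both sides vanish unless $\bar\gamma$ is conjugate to an element $su$ as in \ref{D1}. In that case $u$ has $p$-power order and commutes with $s$, so $s$ and $\gamma$ have the same eigenvalues on $\mathsf V$. By \eqref{eq:eigen}, $s$ is the image of an element of $S_\vreg$. Its connected centralizer is then $\bbS^\circ$, so $u=1$. The claim now follows from the hypothesis and Propositions \ref{prop:trace} and \ref{prop:class}(3).

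For $\varphi\in C_c^\infty(G)$ the operator $\pi_\psi(\varphi)$ has finite rank. Its trace is the sum of the traces of its diagonal blocks:
\[
\operatorname{tr}\pi_\psi(\varphi)=\sum_{g\in K\backslash G}\int_{g^{-1}Kg}\varphi(y)\,\Theta_{\rho_\psi}(gyg^{-1})\,\Theta_\kappa(gyg^{-1})\,dy .
\]
Compare this with the same formula for $\psi'$, for $\varphi$ supported in the very regular set.
\end{proof}

\part{Representations with prescribed values on very regular elements}\label{part:characterization}

\section{Characterization of regular supercuspidal representations}\label{sec:main}

\begin{lem}\label{lem:finish}
Suppose that $S_\wreg\neq\varnothing$, and that $\Xi_\pi=c\,\Xi_{\pi_\phi}$ on $S_\wreg$ with $c\in\C^\times$. Then $\pi\cong\pi_{\phi\chi}$ for a character $\chi$ of $S/S_0$ that is equal to $c$ on $S_\wreg$.
\end{lem}

\begin{proof}
Write $\Xi_\pi=\sum m_\psi\psi$ and let $s\in S_\wreg$. Compare the coefficients of $\phi|_{S_0}$ in the identity $\Xi_\pi(st)=c\,\Xi_{\pi_\phi}(st)$ for $t\in S_0$. By Proposition \ref{prop:class}(3) and the regularity of $\phi$,
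\begin{equation}\label{eq:coeff}
\sum_{\psi|_{S_0}=\phi|_{S_0}}m_\psi\psi(s)=c\,\varepsilon\,\phi(s).
\end{equation}
So some $\psi=\phi\chi$ with $\chi|_{S_0}=1$ occurs in $\Xi_\pi$. It is regular, and Proposition \ref{prop:class}(2) gives $\pi\cong\pi_{\phi\chi}$. By Proposition \ref{prop:class}(3) again, the left side of \eqref{eq:coeff} is $\varepsilon\phi(s)\chi(s)$ for every $s\in S_\wreg$. Hence $\chi(s)=c$.
\end{proof}

\begin{thm}\label{thm:main}
Suppose that $S_\vreg\neq\varnothing$, and that \eqref{Q} holds, or \eqref{H} holds, or $\bfG^0=\bfS$. For an irreducible smooth representation $\pi$ of $G$ and $c\in\C^\times$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Theta_\pi=c\,\Theta_{\pi_{(\bfS,\theta)}}$ on $S_\vreg$.
\item $\Theta_\pi=c\,\Theta_{\pi_{(\bfS,\theta)}}$ on all very regular elements of $G$.
\item $\pi\cong\pi_{(\bfS,\theta\chi)}$ for a character $\chi$ of $S$ that is equal to $c$ on $S_\vreg$.
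\end{enumerate}
Distinct characters $\chi$ as in (iii) give non-isomorphic representations. Under \eqref{Q} or \eqref{H}, each of them is equal to $c$ on $S_\wreg$ and extends to a character $\tilde\chi$ of $G/G^\natural$, and $\pi_{(\bfS,\theta\chi)}\cong\pi_{(\bfS,\theta)}\otimes\tilde\chi$.
\end{thm}

\begin{proof}
First let $\chi$ be a character of $S$ that is equal to $c$ on $S_\vreg$. It is trivial on $S_{0+}$. If $\bfG^0=\bfS$, then $\phi\chi$ is regular because $W_{G^0}(\bfS)=1$. Under \eqref{Q} or \eqref{H}, apply Proposition \ref{prop:coset} to $t\mapsto\chi(st)-c$ for $s\in S_\wreg$. This shows that $\chi=c$ on $S_\wreg$. By Proposition \ref{prop:alcove}(1), $\chi$ is trivial on $S\cap G^\natural\supset S_0$. So $\phi\chi$ is regular, and $\chi$ extends to a character $\tilde\chi$ of the abelian group $G/G^\natural$. This extension is trivial on $G^0_{\x,0}K_{0+}$, and \ref{D1} gives $\pi_{\phi\chi}\cong\pi_\phi\otimes\tilde\chi$.

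By Proposition \ref{prop:class}(3), the representation $\pi_{(\bfS,\theta\chi)}=\pi_{\phi\chi}$ determines the $W_{G^0}(\bfS)$-orbit of $\phi\chi$. If $\bfG^0=\bfS$, this orbit is a point. Otherwise $\phi\chi$ is its only member that agrees with $\phi$ on $S_0$. So $\chi$ is determined.

The set $S_\vreg$ is stable under $W_{G^0}(\bfS)$, so $\Xi_{\pi_{\phi\chi}}=c\,\Xi_{\pi_\phi}$ on it. By Lemma \ref{lem:converse}, (iii) implies (ii). Clearly (ii) implies (i).

Assume (i). Since $S_\vreg$ is stable under $S_{0+}$, Proposition \ref{prop:trace} gives $\Xi_\pi=c\,\Xi_{\pi_\phi}$ on $S_\vreg$. Suppose that \eqref{Q} or \eqref{H} holds. For $s\in S_\wreg$, the spectrum of $t\mapsto(\Xi_\pi-c\,\Xi_{\pi_\phi})(st)$ lies in two classes by Proposition \ref{prop:class}(1). This function vanishes by Proposition \ref{prop:coset}, and Lemma \ref{lem:finish} gives (iii).

Finally suppose that $\bfG^0=\bfS$. Then $\Xi_\pi=c\phi\neq0$ on $S_\vreg$, so some character $\phi\chi$ occurs in $\Xi_\pi$. It is regular. By Proposition \ref{prop:class} we get $\pi\cong\pi_{\phi\chi}$ and $\Xi_\pi=\phi\chi$, so $\chi=c$ on $S_\vreg$.
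\end{proof}

\begin{rem}\label{rem:empty}
Suppose that $S_\vreg=\varnothing$. Lemma \ref{lem:converse} with $c=0$ shows that $\Theta_{\pi_{(\bfS,\theta')}}$ vanishes on all very regular elements, for every tame elliptic regular pair $(\bfS,\theta')$. Such pairs exist with arbitrarily large depth. Indeed, let $E$ be the splitting field of $\bfS$ and let $r>0$. The compact groups $\Nr_{E/F}(\alpha^\vee(E^\times_r))$, for $\alpha\in R$, are infinite. Their annihilators therefore have infinite index in the character group of $S$, and finitely many such subgroups cannot cover a group. A character $\theta'$ outside all of them has depth at least $r$ and gives a regular pair with $\bfG^0=\bfS$.
\end{rem}

\begin{cor}\label{cor:criterion}
Under the hypotheses of Theorem \ref{thm:main}, exactly $[S:\langle S_\vreg\rangle]$ irreducible representations have the same character as $\pi_{(\bfS,\theta)}$ on $S_\vreg$. If moreover \eqref{Q} or \eqref{H} holds, this number is $1$ when $\bfG_\ad$ is $F$-simple, and also when there are no imaginary roots. Theorems \ref{thm:A} and \ref{thm:B} hold.
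\end{cor}

\begin{proof}
The group $S/\langle S_\vreg\rangle$ is finite, because $S_\vreg$ is stable under $Z_\bfG S_{0+}$. Theorem \ref{thm:main} matches the representations with the characters of this group. Under \eqref{Q} or \eqref{H} these characters are trivial on $S_\wreg$. This set is all of $S$ if there are no imaginary roots, and it generates $S$ in the $F$-simple case by Proposition \ref{prop:alcove}(2).

Theorem \ref{thm:B} and the implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:A} follow. The implication (ii)$\Rightarrow$(iii) is trivial, and (iii)$\Rightarrow$(i) is Remark \ref{rem:empty}.
\end{proof}

\begin{rem}
(1) Under \eqref{Q}, Proposition \ref{prop:coset} shows that $S_\vreg\neq\varnothing$ if and only if $S_\wreg\neq\varnothing$. This is a condition on the finite group $S/Z_\bfG S_0$. If $\bfG$ is semisimple and simply connected, then $G^\natural=G$, and by Proposition \ref{prop:alcove}(1) the condition says that there are no imaginary roots.

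(2) Since $S_\vreg$ is closed under inversion, only $c=\pm1$ can occur in Theorem \ref{thm:main}. The value $-1$ does occur. For a ramified torus of $\GL_2$, take $\tilde\chi=(-1)^{\val\circ\det}$. So the constant in the toral statement \cite[Theorem 8.3]{CO23} must be prescribed.

(3) For a product of two ramified tori in $\GL_2\times\GL_2$, the very regular elements are those with two odd valuations. Here $[S:\langle S_\vreg\rangle]=2$, so Theorem \ref{thm:A} needs its hypothesis on $\bfG_\ad$.
\end{rem}

\section{The case of $\GL_n$}\label{sec:GL}

Let $\bfG=\GL_n$ and $S=E^\times$, where $E/F$ is tame with ramification index $e$, residue degree $f$ and residue field $k_E$. Then $G^0=\GL_m(L)$ for a subfield $L$ with $E/L$ unramified of degree $m$. We have $W_{\bfG^0}(\bfS)(F)=W_{G^0}(\bfS)=\Gal(E/L)$ and $\bbS^\circ(k)=k_E^\times$. Let $\varpi_F$ be a uniformizer of $F$.

\begin{lem}\label{lem:GL}
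Let $\gamma\in E^\times$ have normalized valuation $j$. Then $\gamma$ is weakly regular if and only if $\gcd(j,e)=1$. It is very regular if and only if, in addition, the reduction of $\gamma^e\varpi_F^{-j}$ generates $k_E$ over $k$.
\end{lem}

\begin{proof}
The roots are $\gamma\mapsto\iota'(\gamma)/\iota(\gamma)$, for distinct $F$-embeddings $\iota,\iota'$ of $E$. Such a root is imaginary if and only if $\iota'\in I_F\iota$. As $\iota'$ runs over $I_F\iota$, the quotient reduces to $\zeta^j$, with $\zeta$ running over the $e$th roots of unity. This proves the first claim. Now let $\gamma$ be weakly regular and fix two different inertia orbits. By the same description, some root joining them reduces to $1$ at $\gamma$ if and only if the $e$th power of one of them does. This happens exactly when the two corresponding embeddings of $k_E$ agree on the reduction of $\gamma^e\varpi_F^{-j}$.
\end{proof}

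The case $f=m=2$ is special. There $L/F$ is totally ramified, and we may choose uniformizers with $\varpi_L^e=\varpi_F$. Let $\tau$ generate $\Gal(E/L)$, and put
\begin{equation}\label{eq:C}
C=\{y\in k_E^\times\mid y^{e(q-1)}=1\},\qquad\delta=[k_E^\times:C]=\frac{q+1}{\gcd(e,q+1)}.
\end{equation}
By Lemma \ref{lem:GL}, an element $\varpi_L^jy$ is very regular if and only if $\gcd(j,e)=1$ and $y\notin C$. The $2e^2$ non-imaginary roots fall into $e$ Galois orbits of pairs $\{\pm\alpha\}$ when $e\mid q+1$. Indeed, $E/F$ is then Galois with dihedral group of order $2e$, and these orbits correspond to the $e$ reflections. Thus
\begin{equation}\label{eq:nS}
n(\bfS)=e\quad\text{if }e\mid q+1.
\end{equation}

\begin{thm}\label{thm:GL}
Let $p>n\geq2$. Call $(\bfS,\theta)$ \emph{exceptional} if $f=m=2$, $q+1=4e$, $e$ is even, and $\eta=\theta^\tau/\theta$ has order $4$. Let $\pi$ be an irreducible smooth representation. Then $\Theta_\pi=\Theta_{\pi_{(\bfS,\theta)}}$ on all very regular elements of $G$ if and only if either $\pi\cong\pi_{(\bfS,\theta)}$, or the pair is exceptional and
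\[
\pi\cong\pi_{(\bfS,\theta\eta^2\nu_0)},\qquad\nu_0=(-1)^{\val_E}.
\]
The latter representation is not isomorphic to $\pi_{(\bfS,\theta)}$.
\end{thm}

This is Theorem \ref{thm:C}. Indeed, under the conditions listed there, $\theta^\tau/\theta$ is trivial on the pro-$p$ group $S_{0+}$, which forces $G^0=\GL_2(L)$.

\begin{proof}
\emph{Step 1: \eqref{H} holds unless $f=m=2$.} By Lemma \ref{lem:GL}, the set $S_\wreg$ is nonempty. In each of its cosets, the proportion of elements that are not very regular is at most
\[
\beta=e\sum_{\ell\mid f,\ \ell\text{ prime}}\frac{q^{f/\ell}-1}{q^f-1}.
\]
We need $2m\beta<1$, and we know that $me\leq n<q$. For $f=1$ we have $\beta=0$. For $f=2$ and $m=1$ we have $2\beta=n/(q+1)<1$. For $f=3$ we have $2m\beta<2/q$. For $f\geq4$ there are at most $f/2$ primes $\ell$, and $q\geq5$, so $2m\beta<fq^{1-f/2}<1$. In all these cases Corollary \ref{cor:criterion} gives the theorem.

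\emph{Step 2: the case $f=m=2$.} Here $\delta\geq3$, since $2e<q$. The classes of characters of $k_E^\times$ are the $\tau$-orbits. We have $\eta=\theta^\tau/\theta=\phi^\tau/\phi$, a nontrivial character of $E^\times/L^\times S_{0+}=k_E^\times/k^\times$.

Suppose that $\pi\not\cong\pi_\phi$ has the same character as $\pi_\phi$ on all very regular elements. The function $h=\Xi_\pi-\Xi_{\pi_\phi}$ vanishes on $S_\vreg$ by Proposition \ref{prop:trace}. It does not vanish on $S_\wreg$, by Lemma \ref{lem:finish} and Proposition \ref{prop:alcove}(2). So for some $j$ prime to $e$, the function $y\mapsto h(\varpi_L^jy)$ on $k_E^\times$ is nonzero and supported on $C$. Its spectrum is thus a nonempty union of cosets of $C^\perp$.

By Proposition \ref{prop:class}, this spectrum lies in $\{\phi,\phi^\tau\}\cup\{\xi,\xi^\tau\}$, where the second set is the class attached to $\Xi_\pi$ and all characters are restricted to $k_E^\times$. Since $|C^\perp|=\delta\geq3$, the two classes are distinct and $\delta\in\{3,4\}$. The spectrum is then the single coset $\phi C^\perp$, and it contains $\phi^\tau$. So $\eta\in C^\perp$. Note that $\tau$ acts on $C^\perp$ by inversion.

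\emph{Step 3: $\delta=3$ is impossible.} In this case $\xi=\phi\eta^2$ is $\tau$-invariant, so $\xi=\xi_0\circ\Nr_{k_E/k}$. We have $\bbG(k)=\varpi_L^\Z\times\GL_2(k)$. By \eqref{eq:param}, every constituent of the nonzero representation $M(\pi)|_{\GL_2(k)}$ is $\xi_0\circ\det$ or its product with the Steinberg representation. By Lemma \ref{lem:intertwine}, $\varpi_L$ acts on $M(\pi)$ by a scalar.

As $q-1>e$, there is $y\in k^\times$ with $y^e\neq1$. The element $\gamma=\varpi_L\cdot\mathrm{diag}(1,y)$ of the torus $L^\times\times L^\times\subset G^0$ is very regular. Both possible constituents have trace $\xi_0(y)$ at $\mathrm{diag}(1,y)$, so $\Theta_{M(\pi)}(\gamma)\neq0$. But $\Theta_{M(\pi_\phi)}(\gamma)=\Theta_{\rho_\phi}(\gamma)=0$ by \ref{D1}. This contradicts Proposition \ref{prop:trace}.

\emph{Step 4: $\delta=4$.} Here $(q+1)/4$ divides $e$, and $e<(q+1)/2$. Hence $q+1=4e$. The set $\phi C^\perp\smallsetminus\{\phi,\phi\eta\}$ is a $\tau$-orbit with two elements. If $\eta$ had order $2$, these elements would be $\phi\eta'$ with $\eta'^2=\eta$, and each would be $\tau$-invariant. So $\eta$ has order $4$.

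It follows that a character $\psi=\phi\eta^2\nu$, with $\nu$ unramified, occurs in $\Xi_\pi$. We have $\psi^\tau=\psi\eta$, so $\psi$ is regular and $\pi\cong\pi_\psi$. By Proposition \ref{prop:class}(3),
\begin{equation}\label{eq:diff}
\Xi_{\pi_\psi}-\Xi_{\pi_\phi}=\varepsilon\,\phi\,(1+\eta)(\nu\eta^2-1).
\end{equation}
The very regular elements are those of valuation prime to $e$ on which $\eta\neq1$. So \eqref{eq:diff} vanishes on $S_\vreg$ if and only if $\nu(\varpi_L)^j=-1$ for all $j$ prime to $e$. This means that $\nu=\nu_0$ and $e$ is even.

Conversely, let the pair be exceptional and put $\psi=\phi\eta^2\nu_0$. Then $\delta=4$, so $C$ is the kernel of $\eta$ on $k_E^\times$. The function \eqref{eq:diff} vanishes on $S_\vreg$, and Lemma \ref{lem:converse} shows that $\pi_\psi$ and $\pi_\phi$ have the same character on all very regular elements. They are not isomorphic, because \eqref{eq:diff} is nonzero at $\varpi_L$.
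\end{proof}

Exceptional pairs exist whenever $q\equiv7\pmod8$ is prime and $n=(q+1)/2$. Take $\phi$ of depth zero with $\phi^\tau/\phi$ of order $4$. Take $\phi_{\geq0}=\xi_L\circ\Nr_{E/L}$, where $\xi_L$ is a character of $L^\times$ that is trivial on $1+\mathfrak p_L^2$ but not on $1+\mathfrak p_L$. By \eqref{eq:nS}, these examples have $q=4n(\bfS)-1$.

\section{Optimality of the bound}\label{sec:sharp}

\begin{thm}\label{thm:sharp}
Let $e$ be odd, let $q=8e-1$, and let
\[
\bfG=\{(g,u)\in\GL_{2e}\times\mathbb G_{\mathrm m}\mid\det g=u^2\}.
\]
There are tame elliptic regular pairs $(\bfS,\theta)$ and $(\bfS,\theta')$ with the following properties.
\begin{enumerate}
\item $n(\bfS)=e$, and $S_\vreg$ generates $S$.
\item The only character of $S$ that is constant on $S_\vreg$ is the trivial one.
\item $\pi_{(\bfS,\theta')}\not\cong\pi_{(\bfS,\theta)}$, and $\Theta_{\pi_{(\bfS,\theta')}}=-\Theta_{\pi_{(\bfS,\theta)}}$ on all very regular elements.
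\end{enumerate}
\end{thm}

\begin{proof}
Let $L=F(\varpi_L)$ with $\varpi_L^e=\varpi_F$, and let $E/L$ be unramified quadratic. Let $S$ and $G^0$ be the preimages in $G$ of $E^\times$ and $\GL_2(L)$. The roots are those of $\GL_{2e}$, so $n(\bfS)=e$ by \eqref{eq:nS}. If $e>1$, let $\phi_{\geq0}$ come from the generic character $\xi_L\circ\det$ of $\GL_2(L)$, with $\xi_L$ as above. If $e=1$, take $\phi_{\geq0}=1$. Since $-1$ is a norm from $E$ to $L$, the automorphism $\tau$ is induced by an element of $\GL_2(L)$ of determinant $1$. Hence $W_{G^0}(\bfS)=\{1,\tau\}$.

We define a homomorphism $z\colon S\to\mu_{q+1}\subset k_E^\times$. Write an element of $S$ as $(\varpi_L,\varpi_F)^j$ times a pair of units, with reductions $y\in k_E^\times$ and $v\in k^\times$. Then $y^{(q+1)e}=v^2$. Put
\[
w=v\,y^{-(q+1)(e-1)/2}\in k^\times,\qquad z=y/w .
\]
We have $w^2=y^{q+1}$. Hence $z^{q+1}=1$, $z\circ\tau=z^{-1}$, and $y^{q-1}=z^{-2}$. For $\zeta\in\mu_{q+1}$, the element $(\zeta,1)$ lies in an unramified anisotropic subtorus of $\bfS$, so it lies in $S_0$, and $z(\zeta,1)=\zeta$. By \eqref{eq:C}, an element is very regular if and only if $\gcd(j,e)=1$ and $z^{2e}\neq1$.

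Let $\phi$ be the composition of $z$ with a character of order $8$ of $\mu_{q+1}=\mu_{8e}$. The condition $z^{2e}\neq1$ says that $\phi^2\neq1$. So $S_\vreg$ fills three quarters of the coset $j=1$ of the maximal compact subgroup of $S$, and it generates $S$. This proves (1). If $\zeta$ generates $\mu_{q+1}$, then $\gamma=(\varpi_L\zeta,\varpi_F)$ and $\gamma^2$ are both very regular. A character that is constant on $S_\vreg$ is therefore $1$ there, which proves (2).

The characters $\phi$ and $\phi^3$ are regular and lie in different $\tau$-orbits. Put $\theta=\phi\phi_{\geq0}$ and $\theta'=\phi^3\phi_{\geq0}$. By Proposition \ref{prop:class}(3), the two representations are not isomorphic, and
\[
\Xi_{\pi_\phi}+\Xi_{\pi_{\phi^3}}=\varepsilon\,\phi\,(1+\phi^2+\phi^4+\phi^6).
\]
This vanishes wherever $\phi^2\neq1$. Lemma \ref{lem:converse} with $c=-1$ gives (3).
\end{proof}

Every prime $q\equiv7\pmod{16}$ has the form $8e-1$ with $e$ odd, and then $p>2e$. There are infinitely many such primes, so Theorem \ref{thm:D} follows. On $\bfG\times\bfG$, the external squares of $\pi_{(\bfS,\theta)}$ and $\pi_{(\bfS,\theta')}$ have equal characters on all very regular elements. By (2), the very regular elements of $S\times S$ generate it, and $n(\bfS\times\bfS)=e$. So the bound in Theorem \ref{thm:B} is optimal for $c=1$ as well.

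\begin{thebibliography}{FKS23}

\bibitem[Adr10]{Adr10}
M.~Adrian, \emph{A new construction for the tame local Langlands correspondence for $\GL(n,F)$, $n$ a prime}, arXiv:1008.2727.

\bibitem[BH11]{BH11}
C.~J. Bushnell and G.~Henniart, \emph{The essentially tame Jacquet--Langlands correspondence}, Pure Appl. Math. Q. \textbf{7} (2011), 469--538.

\bibitem[CDT25]{CDT25}
T.-H. Chen, S.~DeBacker, and C.-C. Tsai, \emph{Langlands parameters for Moy--Prasad types}, arXiv:2509.07780.

\bibitem[CO21]{CO21}
C.~Chan and M.~Oi, \emph{Geometric $L$-packets of Howe-unramified toral supercuspidal representations}, arXiv:2105.06341.

\bibitem[CO23]{CO23}
C.~Chan and M.~Oi, \emph{Characterization of supercuspidal representations and very regular elements}, arXiv:2301.09812. Numbering refers to the version of January 2023.

\bibitem[CO25]{CO25}
C.~Chan and M.~Oi, \emph{Green functions for positive-depth Deligne--Lusztig induction}, arXiv:2506.04449.

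\bibitem[DL76]{DL76}
P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem[DS89]{DS89}
D.~L. Donoho and P.~B. Stark, \emph{Uncertainty principles and signal recovery}, SIAM J. Appl. Math. \textbf{49} (1989), 906--931.

\bibitem[FKS23]{FKS23}
J.~Fintzen, T.~Kaletha, and L.~Spice, \emph{A twisted Yu construction, Harish-Chandra characters, and endoscopy}, Duke Math. J. \textbf{172} (2023), 2241--2301.

\bibitem[Hen92]{Hen92}
G.~Henniart, \emph{Correspondance de Langlands--Kazhdan explicite dans le cas non ramifi\'e}, Math. Nachr. \textbf{158} (1992), 7--26.

\bibitem[Hen93]{Hen93}
G.~Henniart, \emph{Correspondance de Jacquet--Langlands explicite. I. Le cas mod\'er\'e de degr\'e premier}, S\'eminaire de Th\'eorie des Nombres, Paris, 1990--91, Progr. Math. \textbf{108}, Birkh\"auser, 1993, 85--114.

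\bibitem[IN26]{IN26}
A.~B. Ivanov and S.~Nie, \emph{Deep level Deligne--Lusztig induction for tamely ramified tori}, arXiv:2601.06929.

\bibitem[Kal19]{Kal19}
T.~Kaletha, \emph{Regular supercuspidal representations}, J. Amer. Math. Soc. \textbf{32} (2019), 1071--1170.

\bibitem[Kal19b]{Kal19b}
T.~Kaletha, \emph{Supercuspidal $L$-packets}, arXiv:1912.03274.

\bibitem[KP23]{KP23}
T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

\bibitem[Lus20]{Lus20}
G.~Lusztig, \emph{On the definition of unipotent representations}, preprint, 2020.

\bibitem[MP96]{MP96}
A.~Moy and G.~Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. \textbf{71} (1996), 98--121.

\bibitem[SZ00]{SZ00}
A.~J. Silberger and E.-W. Zink, \emph{The characters of the generalized Steinberg representations of finite general linear groups on the regular elliptic set}, Trans. Amer. Math. Soc. \textbf{352} (2000), 3339--3356.

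\bibitem[Yu01]{Yu01}
J.-K. Yu, \emph{Construction of tame supercuspidal representations}, J. Amer. Math. Soc. \textbf{14} (2001), 579--622.

\end{thebibliography}

\end{document}
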